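\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Arr}{\mathcal{A}}
\newcommand{\RR}{\mathbb{R}}

\title{Approximating the $k$-Level in Three Dimensions by a Plane Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Har-Peled, Kaplan and Sharir proved that, in an arrangement of $n$
non-vertical planes in $\RR^3$, a terrain with $O(r/\eps^3)$ triangles
fits between the levels $k=n/r$ and $(1+\eps)k$, and that the prisms
below its triangles form a shallow cutting. We give a short and
elementary proof of this theorem. The level is covered by balls in the
graph of the arrangement, and a greedy sweep turns the cover into
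trapezoids, drawing at most one segment per ball. The proof needs no
planar separators, no pseudo-disks, and no previously constructed
cutting. We also recover their expected construction time of
$O(n+r\eps^{-6}\log^3 r)$.
\end{abstract}

\section{Introduction}

\paragraph{Levels and shallow cuttings.}
Let $H$ be a set of $n\ge3$ non-vertical planes in $\RR^3$ in
\emph{general position}: every three meet in exactly one point, and no
four share a point. The \emph{level} of a point counts the planes
strictly below it. The \emph{$k$-level} $L_k$ of the arrangement
$\Arr(H)$ is the surface formed by the $(k+1)$-st lowest plane over each
point of the $xy$-plane. A \emph{$k$-shallow $(1/r)$-cutting} is a
family of openly disjoint cells of constant complexity that cover
everything on or below $L_k$, such that at most $n/r$ planes meet the
interior of any one cell.

Matou\v{s}ek~\cite{M92} showed that $O(r)$ cells suffice when $k=n/r$,
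using random sampling and a variant of the exponential decay lemma
of~\cite{CF}. Chan~\cite{C05} turned the cells into vertical prisms, and
Chan and Tsakalidis~\cite{CT} gave an optimal deterministic algorithm,
whose analysis relies on Matou\v{s}ek's theorem. Vertical shallow
cuttings remain a basic tool for dynamic data structures;
see~\cite{Wang}.

\paragraph{Approximating a level.}
The prisms in these constructions may overshoot level $k$ by a large
constant factor. A sharper goal is a polyhedral terrain with few
triangles that stays between the levels $k$ and $(1+\eps)k$. For lines
in the plane, it is enough to shortcut the level at evenly spaced
vertices~\cite{M90}. For planes, Har-Peled, Kaplan and Sharir~\cite{HKS}
achieved $O(r/\eps^3)$ triangles, where $r=n/k$. They select a nearby
level of low complexity and break it into polygons by a separator-based
division~\cite{KMS}. They then prove that the convex hulls of the
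projected polygons are pseudo-disks, construct a triangulation with each
triangle inside one hull (see also Bambah and Rogers~\cite{BR}), and
lift it to the level.

Later work has treated general surfaces. Kaplan et al.~\cite{KMRSS} use
a level of a random sample, of expected size $O(r\eps^{-5}\log^2 n)$.
Liu~\cite{Liu} removes the logarithms from the size of the cutting by
two-stage sampling, with $O(k)$ surfaces crossing each prism. We know of
no proof of the $O(r/\eps^3)$ bound for terrains other than that
of~\cite{HKS}.

\subsection{Our results}

We reprove the terrain and shallow cutting theorems of~\cite{HKS}, with
the same bounds (Theorem~\ref{thm:main}). Beyond elementary geometry,
the proof uses only the following estimate of Clarkson and
Shor~\cite{CS}, which \cite{HKS} also uses:\footnote{For completeness:
keep each plane with probability $1/(j+1)$. A vertex of level at most
$j$ becomes a vertex of the lower envelope with probability at least
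$(j+1)^{-3}/e$, and by Euler's formula the envelope has at most
$2n/(j+1)$ vertices in expectation.}
\begin{equation}\label{eq:cs}
  \Arr(H)\text{ has }O(nj^2)\text{ vertices of level at most }j,
  \text{ for every }j\ge1 .
\end{equation}
We then show that the construction can be carried out within the time
bounds of~\cite{HKS} (Theorem~\ref{thm:alg}). Only that part needs
further cited results.

\paragraph{Sketch of our technique.}
Fix $K$ slightly larger than $k$. Say that two points of the $xy$-plane
are close if nearly the same $K$ planes are lowest over both. A packing
argument covers the plane by $O(r/\eps^3)$ clusters of diameter
$O(\eps k)$. These clusters may have complicated shapes, and we make no
attempt to simplify them. Instead we sweep the plane, maintaining a set
of disjoint segments that cross the sweep line. When two consecutive
segments are far apart, we pick a point between them that is far from
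both, and join it to the rightmost point of its cluster. The new segment
is too far from the current ones to meet them, and by the time it ends,
its cluster is behind the sweep line. So each cluster is used at most
once, and the segments define $O(r/\eps^3)$ trapezoids of small
diameter. We triangulate them and lift the vertices to $L_K$.

\paragraph{Sources of the ideas.}
The plan of clustering a level and lifting a coarse triangulation comes
from~\cite{HKS}. So do the sampling reduction and the computation of
conflict lists in Section~\ref{sec:alg}, and Lemma~\ref{lem:mono} is a
cleaner relative of their lemma on three collinear points.
Lemma~\ref{lem:cover} is a form of the shallow packing
lemma~\cite{Ezra,DEG,Mus}; we prove it directly, by the volume argument
of Chazelle and Welzl~\cite{CW,Welzl}. Ezra~\cite{Ezra} remarks that
shallow cuttings imply such packing bounds, and our proof runs in the
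opposite direction. The part that we believe is new is the sweep of
Section~\ref{sec:sweep}. It is in the spirit of planar
shortcutting~\cite{M90}, and of the sweep that Afshani and
Tsakalidis~\cite{AT} use for dominance ranges.

\paragraph{Paper organization.}
Section~\ref{sec:sweep} describes the sweep, in purely planar terms.
Sections~\ref{sec:prelim}--\ref{sec:cover} use it to prove the main
theorem, and Section~\ref{sec:alg} gives the algorithm.

\section{From a cover to trapezoids}\label{sec:sweep}

\subsection{Preliminaries}

Let $T$ be the triangle with corners $(0,0)$, $(1,0)$, $(0,1)$. Let $d$
be a pseudometric on $T$ that is \emph{monotone}, meaning that
\[
  d(p,w)\le d(p,q)\qquad\text{whenever $w$ lies on the segment $pq$.}
\]
Distances and diameters refer to $d$, while topological terms have their
usual Euclidean meaning. Suppose that $T$ is the union of $m$ closed
sets, called \emph{clusters}, each of diameter at most $D$. Our goal is
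to cut $T$ into $O(m)$ trapezoids (possibly degenerating to triangles)
of diameter $O(D)$.

Call a segment \emph{short} if its diameter is at most $D$. By
monotonicity, applied twice, the diameter of a segment is the distance
between its endpoints. Hence two points of the same cluster span a short
segment. Moreover:
\begin{equation}\label{eq:pieces}
  \text{every segment in $T$ can be cut into at most $2m$ short pieces.}
\end{equation}
Indeed, cut it at its first and last point in each cluster. Every piece
lies between the first and last points of a cluster that contains its
midpoint.

\subsection{Construction}

Fix a rightmost point of each cluster. Using~\eqref{eq:pieces}, draw the
bottom side and the hypotenuse of $T$ as at most $4m$ short segments.
Now sweep a vertical line $\ell$ from $x=0$ to $x=1$. A drawn segment is
\emph{active} if it meets $\ell$ and extends strictly to the right of
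$\ell$. The active segments divide $\ell\cap T$ into \emph{gaps}. The
line stops at $x=0$ and at every right endpoint with $x<1$. A gap is
\emph{new} if its two segments became consecutive at the current stop.
At each stop, we apply the following rule for as long as possible.

\begin{quote}
\textbf{Splitting rule.} If a new gap $uv$ has $d(u,v)>5D$, choose a
point $w\in uv$ at distance more than $2D$ from both $u$ and $v$. Choose
a cluster that contains $w$ and extends strictly to the right of $\ell$.
Draw the short segment from $w$ to the rightmost point of this cluster.
\end{quote}

Both choices are possible. Cut $uv$ into short pieces, and let $w$ be
the first cut point, starting from $u$, with $d(u,w)>2D$. Then
$d(u,w)\le3D$, so $d(w,v)>2D$. Also, $w$ is a limit of points of $T$ to
the right of $\ell$. Infinitely many of them belong to one cluster,
which is closed and so contains $w$.

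\subsection{Analysis}

\begin{lemma}\label{lem:once}
The drawn segments do not cross, and the rule uses each cluster at most
once.
\end{lemma}

\begin{proof}
Let $s$ be the segment drawn from $w\in uv$. Let $s'$ be a segment that
is already active, and let $p$ be its point on $\ell$. One of $u,v$ lies
on the segment $wp$, so $d(w,p)>2D$ by monotonicity. Since $s$ and $s'$
are both short, they are disjoint. Segments that have ended, and pieces
of the boundary that are not yet active, can meet $s$ only at its
endpoints.

If the cluster of $s$ had been used earlier, the earlier segment would
have the same right endpoint as $s$. It would therefore be active and
meet $s$, which we have just excluded.
\end{proof}

\begin{theorem}\label{thm:sweep}
If $d$ is a monotone pseudometric on $T$, and $T$ is the union of $m$
closed sets of diameter at most $D$, then $T$ can be cut into $O(m)$
openly disjoint closed trapezoids of diameter at most $15D$.
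\end{theorem}

\begin{proof}
By Lemma~\ref{lem:once}, at most $5m$ segments are drawn. The start or
end of a segment creates $O(1)$ new gaps. A gap that is not split sweeps
out a trapezoid, until one of its two segments ends. These $O(m)$
trapezoids tile $T$.

In each trapezoid the left side has diameter at most $5D$, and the top
and bottom are short. So the endpoints of each vertical cross-section
are within distance $7D$ of each other. By monotonicity, every point of
the trapezoid is within $7D$ of the bottom side. The diameter is thus at
most $7D+D+7D$.
\end{proof}

\section{Approximate levels and shallow cuttings}

\subsection{Preliminaries}\label{sec:prelim}

A \emph{terrain} is the graph of a continuous piecewise linear function
on the whole $xy$-plane. As in~\cite{HKS}, its triangles may be
unbounded; ours are ordinary triangles, half-strips and wedges. Level
$(1+\eps)k$ stands for level $\lfloor(1+\eps)k\rfloor$, and imposes no
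constraint if $(1+\eps)k\ge n$.

\paragraph{Bringing in the points at infinity.}
Let $Q=\{(x,y):|x|+|y|\le1\}$. The axes divide $Q$ into four
\emph{quarters}, each congruent to $T$. The map
\[
  \varphi(x,y,z)=\frac{(x,y,z)}{1+|x|+|y|}
\]
takes $\RR^3$ onto $\operatorname{int}(Q)\times\RR$. It preserves
vertical lines and the order along them, and is projective over each
quadrant. It takes the plane $z=ax+by+c$ to the graph of
\[
  h(x,y)=ax+by+c\,(1-|x|-|y|),
\]
and we identify the plane with this function on all of $Q$. The function
is affine on each quarter. At most three planes have the same value at
any point of $Q$. In the interior this is general position. At a
boundary point $(x,y)$, three planes with the same value $z$ would all
be parallel to $(x,y,z)$, and could not meet in exactly one point.

Take a triangulation of $Q$ with each triangle inside one quarter,
assign heights to its vertices, and interpolate linearly. Pulling back
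by $\varphi$ gives a terrain with the same number of triangles. Whether
a plane passes strictly below some point of a triangle is decided by
comparing heights at the three vertices in $Q$.

\paragraph{The distance.}
Fix an integer $1\le K<n$. For $p\in Q$, sort the planes by their values
at $p$, breaking ties by a fixed order of $H$. Let $S(p)$ consist of the
first $K$ planes, and let $\lambda(p)$ be the value of the next one.
Thus $\lambda$ describes $L_K$, and
\begin{equation}\label{eq:sep}
  h(p)\le\lambda(p)\ \text{ for }h\in S(p),\qquad
  h(p)\ge\lambda(p)\ \text{ for }h\notin S(p).
\end{equation}
Put $d(p,q)=|S(p)\setminus S(q)|$. This is half the size of the
symmetric difference, so $d$ is a pseudometric on $Q$.

\subsection{The construction}\label{sec:constr}

Let $1\le k<n$ be an integer, let $r=n/k$, and let $0<\eps\le1$. We
build a terrain in which every triangle $\Delta$ has the following two
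properties.
\begin{itemize}
\item[(i)] At least $k+1$ planes of $H$ have all of $\Delta$ on or above
  them.
\item[(ii)] At most $(1+\eps)k$ planes of $H$ have some point of
  $\Delta$ strictly above them.
\end{itemize}

Two cases are immediate. If $(1+\eps)k\ge n$, give the four quarters a
common large height. If $\eps k<1600$, take $L_k$ itself, cut it along
the axes, and triangulate it. Each of its edges and faces has a vertex,
and each vertex has $O(1)$ incident edges and faces. So
by~\eqref{eq:cs} there are $O(nk^2)=O(rk^3)=O(r/\eps^3)$ triangles.

In all other cases, set $\delta=\lfloor\eps k/1600\rfloor\ge1$ and
$D=25\delta$, and take any integer $K$ with
\begin{equation}\label{eq:K}
  k+30D<K\le k+31D .
\end{equation}
Then $K+30D\le(1+\eps)k<n$. In particular $K\le 2k$, and clearly
$\delta\le\min\{K,n-2\}$.

Lemma~\ref{lem:mono} below shows that $d$ is monotone on each quarter.
Lemma~\ref{lem:cover} covers $Q$ by
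\[
  m=O(nK^2/\delta^3)=O(r/\eps^3)
\]
closed sets of diameter at most $D$. Applying Theorem~\ref{thm:sweep} in
each quarter, we tile $Q$ by $O(m)$ trapezoids of diameter at most
$15D$. Triangulate each trapezoid by joining an interior point to all
the trapezoid corners that lie on its boundary. A corner is interior to
a side of at most two trapezoids, so this is a triangulation of $Q$ with
$O(m)$ triangles. Give each vertex $p$ the height $\lambda(p)$.

Consider a triangle with vertices $p_1,p_2,p_3$. Since $d(p_1,p_2)$ and
$d(p_1,p_3)$ are at most $15D$,
\begin{align*}
  |S(p_1)\cap S(p_2)\cap S(p_3)|&\ge K-30D\ge k+1,\\
  |S(p_1)\cup S(p_2)\cup S(p_3)|&\le K+30D\le(1+\eps)k .
\end{align*}
By~\eqref{eq:sep}, the planes in the intersection pass on or below the
lifted triangle, and the planes outside the union pass on or above it.
This proves (i) and (ii).

Property (i) puts the terrain on or above $L_k$. Property (ii) bounds
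both the level of each of its points and the number of planes that cross
the prism below a triangle. We have obtained the theorem of Har-Peled,
Kaplan and Sharir.

\begin{theorem}\label{thm:main}
Let $H$ be a set of $n$ non-vertical planes in $\RR^3$ in general
position, let $1\le k<n$ and $0<\eps\le1$, and put $r=n/k$. There is a
terrain with $O(r/\eps^3)$ triangles, each satisfying {\rm(i)} and
{\rm(ii)}. It lies between the levels $k$ and $(1+\eps)k$ of $\Arr(H)$,
and the semi-unbounded vertical prisms below its triangles form a
$k$-shallow $((1+\eps)/r)$-cutting.
\end{theorem}

It remains to prove the two lemmas.

\subsection{The distance is monotone}

\begin{lemma}\label{lem:mono}
If $p,q$ lie in the same quarter and $w\in pq$, then
$d(p,w)\le d(p,q)$.
\end{lemma}

\begin{proof}
We claim that $S(p)\cap S(q)\subseteq S(w)$ or
$S(w)\subseteq S(p)\cup S(q)$. Otherwise, take a plane $h$ violating the
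first inclusion and a plane $g$ violating the second. Then $h$ precedes
$g$ at both $p$ and $q$, but $g$ precedes $h$ at $w$. This is
impossible, because $h-g$ is affine on $pq$ and ties are always broken
the same way.

The first inclusion gives
$S(p)\setminus S(w)\subseteq S(p)\setminus S(q)$, and the second gives
$S(w)\setminus S(p)\subseteq S(q)\setminus S(p)$. Either one proves the
lemma.
\end{proof}

\subsection{Covering the level by few clusters}\label{sec:cover}

\begin{lemma}\label{lem:cover}
For every integer $1\le\delta\le\min\{K,n-2\}$, the square $Q$ is the
union of $O(nK^2/\delta^3)$ closed sets of diameter at most $25\delta$.
\end{lemma}

\begin{proof}
Let $G$ be the graph formed by the vertices and bounded edges of
$\Arr(H)$. A path with $t$ edges meets at most $t+3$ planes. Let $B(v)$
be the set of vertices within $3\delta$ edges of a vertex $v$.

\emph{Balls are large.} Write $v=h_1\cap h_2\cap h_3$. The line
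$h_2\cap h_3$ carries $n-2\ge\delta$ vertices, so within $\delta$ steps
along it we reach $\delta$ vertices $g_1\cap h_2\cap h_3$ (counting
$v$). From each of them, walking along $g_1\cap h_3$, we likewise reach
$\delta$ vertices $g_1\cap g_2\cap h_3$. From each of those, walking
along $g_1\cap g_2$, we reach $\delta$ vertices $g_1\cap g_2\cap g_3$.
This produces $\delta^3$ distinct ordered triples, so
$|B(v)|\ge\delta^3/6$.

\emph{There are few centers.} Choose a maximal set of vertices of $L_K$,
called \emph{centers}, whose balls are pairwise disjoint. All vertices
in these balls have level at most $K+3\delta+3\le7K$. By~\eqref{eq:cs},
there are $O(nK^2/\delta^3)$ centers. By maximality, every vertex of
$L_K$ is within $6\delta$ edges of a center.

\emph{Clusters are small.} For a face $f$ of $L_K$, let $f^*\subseteq Q$
be the closure of the projection of $\varphi(f)$. These sets cover $Q$.
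Assign $f$ to a center within $6\delta$ edges of one of its vertices.
The cluster of a center is the union of the sets $f^*$ over its faces.

Let $S_f$ be the set of the $K$ planes strictly below the relative
interior of $f$. For $p\in f^*$, both $S(p)$ and, by continuity, $S_f$
are valid choices of $K$ lowest planes at $p$. They differ only within
one group of at most three tied planes, so $|S(p)\setminus S_f|\le1$.
If $f$ and $f'$ have the same center, a path of at most $12\delta$ edges
joins a vertex of $f$ to a vertex of $f'$. A plane of
$S_f\setminus S_{f'}$ is on or below the first vertex and on or above
the last, so it meets the path. Hence the cluster has diameter at most
$1+(12\delta+3)+1\le25\delta$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. For later use, note
that the last estimate still holds with $9\delta$ in place of $6\delta$,
and that it does not need the centers to lie on $L_K$.

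\subsection{Efficient implementation}\label{sec:alg}

We use two published tools. Here $\log r$ stands for $\log\max\{r,2\}$.
\begin{itemize}
\item[(A)] (Chan~\cite{C00}.) The levels $L_0,\dots,L_j$ of $n$ planes
  can be built in $O(n\log n+nj^2)$ expected time. A set of $N$ points
  in $\RR^3$ can be preprocessed in $O(N\log N)$ expected time, so that
  the $t$ points in a query halfspace are reported in $O(\log N+t)$
  expected time.
\item[(B)] (Li, Long and Srinivasan~\cite{LLS}; see~\cite{HS}.) Consider
  a range space of bounded VC-dimension on an $n$-element set, and let
  $c\ge1$ be a constant. With probability at least $1-\max\{r,2\}^{-c}$,
  a random subset $R$ of a suitable size $\Theta(r\eta^{-2}\log r)$
  satisfies, for every range $X$,
  \[
    \left|\frac{|X\cap R|}{|R|}-\frac{|X|}{n}\right|
    \le\eta\max\left\{\frac{|X|}{n},\frac1r\right\}.
  \]
\end{itemize}
Observe that, for fixed $p\in Q$, the value $h(p)$ is linear in the
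coefficients $(a,b,c)$ of $h$.

\begin{lemma}\label{lem:direct}
A terrain as in Theorem~\ref{thm:main} can be computed in expected time
\[
  O\bigl(nk^2+nk\eps^{-1}\log n+r\eps^{-3}(k+\log n)\log n\bigr).
\]
\end{lemma}

\begin{proof}
Build the first $O(k)$ levels by (A). This settles the two immediate
cases. Otherwise, it provides the $O(nk^2)$ vertices of level at most
$14k$ and the edges between them. Among the $D$ values allowed
by~\eqref{eq:K}, take the $K$ whose level has the fewest vertices. A
vertex lies on three levels, so $L_K$ has complexity $O(nk/\eps)$.

\emph{The clusters.} We find the centers in rounds. Let $U$ be the set
of vertices of $L_K$ not yet assigned to a center. Compute
$W=\bigcup_{u\in U}B(u)$ by breadth-first search, and make each vertex
of $W$ a center independently with probability $\delta^{-3}$. Search
inside $W$ from all the new centers at once, to depth $9\delta$, and
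assign each vertex of $U$ that is reached to the center that reached it.
Since $G$ has bounded degree, the round takes $O(|W|)$ time.

Fix $w\in W$, say $w\in B(u)$ with $u\in U$. With probability at least
$1-e^{-1/6}$, the ball $B(u)$ receives a center. In that case every
$u'\in U$ with $w\in B(u')$ is reached, through $u$ and $w$, so $w$ is
not in the next set $W$. The expected sum of $|W|$ over all rounds is
therefore $O(nk^2)$, and the expected number of centers is
$O(nk^2/\delta^3)$. Repeating the procedure if this bound is exceeded by
a factor of two, we get $m=O(r/\eps^3)$ clusters of diameter at most
$D$, in $O(nk^2)$ expected time.

\emph{The sweep.} In each quarter, the sets $f^*$ form a convex
subdivision $M$ of size $O(nk/\eps)$. A scan of $M$ gives the rightmost
points of the clusters and the cut points on the boundary. We sweep $M$
together with the drawn segments, keeping its active edges in a balanced
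search tree, at a total cost of $O(nk\eps^{-1}\log n)$. For $p\in\ell$,
the tree gives $\lambda(p)$. One halfspace query on the coefficient
vectors then reports the at most $K+3$ planes with
$h(p)\le\lambda(p)$, and so gives $S(p)$. A distance is thus evaluated
in $O(k+\log n)$ expected time.

The active edges of $M$ cut a gap $uv$ into short pieces, and
$d(u,\cdot)$ is monotone along it. So binary search finds the point $w$
of the splitting rule with $O(\log n)$ distance evaluations, and a face
incident to the active edge at $w$ gives its cluster. There are $O(m)$
new gaps, for a total of $O(m(k+\log n)\log n)$ time. Finally, sorting
the corners along the trapezoid sides, and locating the vertices in $M$
by a second sweep, takes $O((m+nk/\eps)\log n)$ time.
\end{proof}

As in~\cite{HKS}, we get the final bound by running this algorithm on a
sample. The \emph{conflict list} of a prism is the set of planes that
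meet its interior.

\begin{theorem}\label{thm:alg}
A terrain as in Theorem~\ref{thm:main} can be computed in
$O(n+r\eps^{-6}\log^3r)$ expected time, and is correct with probability
at least $1-r^{-c}$, for any fixed $c$. With
$O(n(\eps^{-3}+\log(r/\eps)))$ additional expected time, one also
obtains the conflict lists, and the output is always correct.
\end{theorem}

\begin{proof}
We may assume that $(1+\eps)k<n$. If $n=O(r\eps^{-2}\log r)$, then
$k=O(\eps^{-2}\log r)$ and $\log n=O(\eps^{-1}\log r)$, so the bound of
Lemma~\ref{lem:direct} is $O(r\eps^{-6}\log^3r)$.

For larger $n$, put $\eta=\eps/6$. The sets of planes counted in (i) and
(ii) are, respectively, intersections and unions of three halfspaces in
coefficient space. Such ranges have bounded VC-dimension, and we draw a
sample $R\subseteq H$ as in (B). Let $\mu=|R|/r$, which we may take to
be at least $1/\eta$, and let
$k'=\lceil(1+\eta)\mu\rceil\le(1+2\eta)\mu<|R|$. Apply
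Lemma~\ref{lem:direct} to $R$, $k'$ and $\eta$. By the calculation
above, this takes $O(r\eps^{-6}\log^3r)$ expected time, and it yields
$O(r/\eps^3)$ triangles.

Suppose that the conclusion of (B) holds, and fix a triangle. Let
$X,Y\subseteq H$ be the sets counted in (i) and (ii). If $|X|\le k$,
then $|X\cap R|\le(1+\eta)\mu\le k'$, contrary to (i) for $R$. If
$|Y|>k$, then (ii) for $R$ gives
\[
  (1-\eta)\frac{|Y|}{k}\,\mu\le|Y\cap R|\le(1+\eta)k'
  \le(1+\eta)(1+2\eta)\mu ,
\]
and so $|Y|\le(1+6\eta)k=(1+\eps)k$. Thus (i) and (ii) hold for $H$.

For the conflict lists, preprocess the $O(r/\eps^3)$ lifted vertices by
(A), one quarter at a time. For each $h\in H$, report the vertices on or
above $h$. In a correct terrain no vertex is reported more than $2k+3$
times, and we abort if one is. The queries therefore take
$O(n\log(r/\eps)+n/\eps^3)$ expected time. For each triangle, the lists
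of its three vertices give $X$ and $Y$ in $O(k)$ time. This checks (i)
and (ii), and $Y$ is the conflict list. If we abort or a check fails, we
restart with a fresh sample. Each attempt succeeds with probability at
least $1/2$.
\end{proof}

\end{document}
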